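# Decoding the surface code within two gate delays of the minimum response time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fault-tolerant quantum computer must wait for its decoder whenever a logical gate depends on a logical measurement. In the real-time stability experiment of Caune et al., this wait grew with the number of measurement rounds. Here, we construct a streaming decoder for a stability experiment on $n$ stabilizers that answers $\lceil\log_2 n\rceil+2$ gate delays after the last round, for every syndrome and any number of rounds $r$. It corrects every set of fewer than $r/2$ faults. For odd $r$, we prove that no decoder with this property can guarantee a response in fewer than $\lceil\log_2 n\rceil$ gate delays. The hardware is nearly linear in $n$. Below a constant noise threshold, the logical error probability obeys the standard path-counting bound for minimum-weight matching, up to a subexponential factor. For a distance-$d$ memory of any duration, we obtain the optimal worst-case response time $\Theta(\log d)$, again at full distance. These results are proved in a Boolean circuit model; no experiment or simulation is reported.

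## I. Introduction

Large quantum algorithms will rely on quantum error correction (QEC), in which a classical decoder infers faults from repeated stabilizer measurements. Some decoding results are needed immediately. When a non-Clifford gate is teleported, for example, the next logical operation depends on a corrected measurement outcome.

This imposes two requirements. The decoder must keep pace with the data, or a backlog slows the computation exponentially [1]. Decoding many windows in parallel solves that problem [2]. The decoder must also answer soon after the last measurement, because this *response time* limits the logical clock rate.

Caune et al. [3] measured a full response time of 9.6 µs, including 6.5 µs of decoding, in a nine-round stability experiment [4]. Their decoder started once all the data had arrived, so its response time grew with the number of rounds. Later experiments have closed the feedback loop in 550 ns at distance three [5]. For growing codes, minimum-weight decoding is now possible in polylogarithmic worst-case time [6] or logarithmic expected time [7].

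In this work, we determine the minimum worst-case decoding response time of the stability experiment to within two gate delays. The corrected observable can be ready two gates after the *uncorrected* parity of the last round, with no loss of distance. We cut the decoding graph into slabs, each of which estimates the logical observable and reports a confidence. Both quantities come from small local problems, and a weighted vote restores the full distance. The method also applies to the readout of a memory with an arbitrarily long history.

## II. Stability experiment and decoding model

A *decoding graph* $G$ has $N$ edges, which represent faults. Its vertices are the detectors and two boundary vertices, $s$ and $t$. For an edge set $X$, let $\partial X$ be the set of detectors of odd degree in $X$, and let $\lambda(X)$ be the parity of the number of edges of $X$ at $s$.

The faults form an edge set $E$. The decoder receives the syndrome $\sigma=\partial E$, whose elements are called *defects*, and must return the logical flip $\lambda(E)$. The *distance* $D$ is the length of a shortest $s$–$t$ path. All paths are simple, $\oplus$ denotes symmetric difference or addition modulo 2, and logarithms have base 2.

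Two edges are *adjacent* if they share a detector; sharing $s$ or $t$ does not count. Connected edge sets, their components, and distances between edges all refer to this adjacency. We make three assumptions.

1. Each detector has degree at most $z+1$, for a constant $z\ge3$.
2. There are $O(\rho^3)$ edges within distance $\rho\ge1$ of any edge.
3. The noise is local stochastic: $\Pr[S\subseteq E]\le p^{|S|}$ for every edge set $S$.

These hold for each stabilizer type of the surface code under circuit-level local stochastic noise. Standard circuits have $z=11$, and $p$ is at most a constant multiple of the physical error rate. We write

$$
\theta=2z\sqrt p,\qquad p_0=\frac{2}{(3ez)^3},\qquad \kappa=3\lceil\log(1/p_0)\rceil .
$$

The path-counting argument of Dennis et al. [8] bounds the failure probability of minimum-weight perfect matching (MWPM) by $O(N)\,\theta^D$ for fixed $\theta<1$. This is our benchmark for accuracy.

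A *stability experiment* measures $n\ge4$ stabilizers for $r$ rounds, and their product is the logical observable. Let $m_{a,i}$ be the outcome for stabilizer $a$ in round $i$. Layer $i$ of the graph holds the detectors $m_{a,i}\oplus m_{a,i+1}$, with $s$ as layer 0 and $t$ as layer $r$. Each round contributes $O(n)$ edges, and all rounds except the first and last look alike.

We first assume that ancillas are reset, so edges join equal or consecutive layers. The measurement errors of one stabilizer form an $s$–$t$ path, and hence $D=r$. The raw parity of round $i$ is $x_i=\bigoplus_a m_{a,i}$, and the corrected observable is $x_1\oplus\lambda(E)$. The experiment stands in for lattice surgery, so the decoder must work for all ideal stabilizer values and may not assume their product.

A decoder is a circuit of two-input Boolean gates and one-bit registers. Each gate takes one unit of time, and wires and fan-out are free. Round $i$ arrives at time $i\tau$, where $\tau\ge3$. The *response time* runs from the arrival of the last round to the fixed deadline at which the output is valid. It corresponds to the decoding part of the full response time in Ref. [3].

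## III. Decoding with slabs and weighted votes

Give each vertex $v$ the height $h(v)=\min\{\operatorname{dist}(s,v),D\}$, and choose levels

$$0=a_0<a_1<\dots<a_k=D,\qquad R_j:=a_j-a_{j-1}\le R,$$

where $R\ge2$. To form *slab* $G_j$, merge all vertices with $h\le a_{j-1}$ into a boundary $s_j$, merge all those with $h\ge a_j$ into $t_j$, and delete loops. Let $M$ be the largest number of edges in a slab.

Heights change by at most one along an edge, so the slabs have disjoint edge sets. A shortest $s$–$t$ path crosses slab $j$ in $R_j$ steps, so that slab has distance exactly $R_j$. Every detector inside a slab keeps all its edges.

Let $E_j$ be the faults in slab $j$, and let $\lambda_j$ denote parity at $s_j$. Let $\pi_j$ be the parity of the number of defects with $h\le a_{j-1}$. Summing the degrees in $E$ of all vertices with $h\le a_{j-1}$ gives

$$
\lambda(E)=\lambda_j(E_j)\oplus\pi_j. \tag{1}
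$$

Each slab can therefore estimate the same logical flip.

Set $L=\kappa R$. The *window* $W_f$ consists of the edges of the slab within distance $L$ of the edge $f$. Each slab performs the following steps, in parallel over $f$.

1. **Solve the windows.** Find a smallest $X_f\subseteq W_f$ that reproduces the syndrome at every detector whose edges all lie in $W_f$. Put $U=\bigcup_f X_f$.

2. **Reconcile the solutions.** For $f\in U$, let $Q_f$ be the component of $f$ in $U\cap W_f$. If $f$ is the first edge of $Q_f$ in a fixed ordering, find a smallest subset of $Q_f$ that reproduces the syndrome at the detectors touched by $Q_f$. Let $F$ be the union of these subsets, skipping any infeasible problem.

3. **Measure the confidence.** Find a smallest $X'_f\subseteq W_f$ that has the same syndrome as $F\cap W_f$ and the opposite value of $\lambda_j$. Put $\gamma_f=|X'_f|-|F\cap W_f|$, or $\gamma_f=\infty$ if there is no such set.

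4. **Vote.** Return the bit $b_j=\lambda_j(F)\oplus\pi_j$ with weight $g_j=\max\{0,\min\{R_j,\min_f\gamma_f\}\}$.

The decoder outputs 1 if $\sum_j(-1)^{b_j}g_j<0$, and 0 otherwise. Our analysis counts every tie as a failure.

The weight $g_j$ is a local, truncated form of the complementary gap [9]. A slab of thickness one has no detectors, and simply votes $\pi_j$ with weight one.

## IV. Suppression of logical errors

**Theorem 1.** *For any choice of levels, the decoder is correct whenever $|E|<D/2$. For $p\le p_0$, its failure probability satisfies*

$$
P_{\rm fail}\le(2M)^k\,\theta^{D}. \tag{2}
$$

*If one instead takes $L>M$, the first statement still holds, and $P_{\rm fail}\le[M/(1-\theta)]^k\,\theta^D$ for every $\theta<1$.*

The proof is in Methods A–C. Its main step shows that a slab can lose confidence, or vote wrongly, only at a proportional cost in faults. Write $u_j=g_j$ if slab $j$ votes correctly, and $u_j=-g_j$ otherwise. Unless the slab contains a large, dense cluster of faults,

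$$
u_j\ge\min_P\bigl(|P|-2|P\cap E|\bigr), \tag{3}
$$

where $P$ ranges over the $s_j$–$t_j$ paths. In the absence of such clusters, a failed vote therefore requires paths of total length at least $D$ with at least half their edges faulty. MWPM fails under the same condition, except that its paths must join up. Dropping that requirement produces the prefactor in Eq. (2).

## V. Throughput and circuit size

**Theorem 2.** *The values $\lambda_j(F)$ and $g_j$ can be computed with $MR^{O(1)}$ gates in depth $\log M+O(\log^2R)$. Consequently, every decoding graph with $N\ge2$ edges has a decoder with $N\operatorname{polylog}N$ gates and depth $O(\log N)$. This decoder corrects all sets of fewer than $D/2$ faults and, for $p\le p_0$, satisfies*

$$
P_{\rm fail}\le2N\bigl(2^{2/\log N}\theta\bigr)^D. \tag{4}
$$

The proof is in Methods D. For a distance-$d$ memory run for polynomially many rounds, Eq. (4) reads $P_{\rm fail}\le[(1+o(1))\theta]^d$. Logarithmic worst-case depth is therefore compatible with the exponential rate of the MWPM bound.

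The circuits have no data-dependent running time. They can be pipelined to accept a new input at every time step, using registers that multiply the size by at most the order of the depth. No sequence of syndromes can cause a backlog.

## VI. Decoding response time

We now state the main result.

**Theorem 3.** *The stability experiment has a streaming decoder with the following properties.*

- *Its response time is at most $\lceil\log n\rceil+2$, for every $r$ and every syndrome.*
- *It corrects all sets of fewer than $r/2$ faults.*
- *It uses $n\operatorname{polylog}n+\operatorname{polylog}r$ gates and registers.*
- *For $p\le p_0$ and $r\ge\log^4n$,*

$$
P_{\rm fail}\le\bigl[(1+O(1/\log n))\,2z\sqrt p\,\bigr]^r. \tag{5}
$$

*With $n^{O(1)}+\operatorname{polylog}r$ hardware, the same response time and distance are attained, and Eq. (5) holds for every fixed $p<1/(4z^2)$.*

The second version covers the whole range of $p$ in which the benchmark bound proves a threshold for MWPM.

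*Proof.* Take $R=\lceil\log^2n\rceil$. Make each of the last $q$ rounds a slab of thickness one, with $q$ fixed below. Divide the earlier rounds into slabs of thickness $R$, of which the first may be thinner.

We let the slabs vote on the corrected observable by adding $x_1$ to each $b_j$. Since $x_1\oplus\pi_j=x_{a_{j-1}+1}$, each slab needs only its own rounds. In particular, the last $q$ votes are the raw parities $x_{r-q+1},\dots,x_r$. A pipelined XOR tree delivers $x_i$ at time $i\tau+\lceil\log n\rceil$.

One pipelined circuit from Theorem 2 serves all the earlier slabs except the first, which has its own. Here $M=O(nR)$. A carry-save accumulator, whose update has constant depth, collects their signed votes into a total $A$. Comparing $A$ with a constant of magnitude at most $r$ takes depth $O(\log\log r)$. The truth values of $A+c<0$, for all $|c|\le q$, are therefore ready at time

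$$
t_0=(r-q)\tau+\lceil\log n\rceil+\delta,\qquad \delta=O\bigl((\log\log n)^2+\log\log r\bigr),
$$

where $\delta\ge1$ can be chosen independently of $q$.

For $0\le i\le q$ and $|c|\le q-i$, let $y_{i,c}$ be the truth value of

$$A+c+\sum_{l=1}^{i}(-1)^{x_{r-q+l}}<0 .$$

The output is $y_{q,0}$. Because $y_{i-1,c+1}$ implies $y_{i-1,c-1}$,

$$
y_{i,c}=y_{i-1,c+1}\vee\bigl(x_{r-q+i}\wedge y_{i-1,c-1}\bigr).
$$

Row $i$ is thus ready at a time $t_i\le2+\max\{t_{i-1},(r-q+i)\tau+\lceil\log n\rceil\}$. Since $\tau>2$, iterating gives

$$
t_q\le\max\bigl\{t_0+2q,\ r\tau+\lceil\log n\rceil+2\bigr\}.
$$

Choose $q=\lceil\delta/(\tau-2)\rceil$, which makes the second term the larger. If this value is at least $r$, take $q=r$ instead. Then $A=0$ is known at time zero and the same deadline is met.

The final array has $O(q^2)$ gates, so the hardware bound follows. Theorem 1 gives the distance. There are $k\le r/R+1+q$ slabs, which is $O(r/\log^2n)$ when $r\ge\log^4n$. Hence $(2M)^k=2^{O(r/\log n)}$, which proves Eq. (5).

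For the second version take $L>M$. By Lemma 4 of the Methods, a slab then needs $n^{O(1)}$ gates and depth $O(\log^2n)$. Now $\delta=O(\log^2n+\log\log r)$, and again $k=O(r/\log^2n)$. The last statement of Theorem 1 completes the proof. ∎

The experiment of Ref. [3] did not reset its ancillas. Edges can then span two layers, layer $i$ has height $\lceil i/2\rceil$, and $2D-1$ rounds give distance $D$. The same construction applies with $D$ in place of $r$ and with the thin slabs using every second round. Each raw parity now combines two consecutive rounds, so the response time is at most $\lceil\log n\rceil+3$.

A decoder could appear faster by ignoring its last few rounds, at a cost in distance. We therefore state the lower bound for the total time from the start of the experiment. The proof is a fan-in argument in the manner of Winograd [10].

**Theorem 4.** *Suppose a decoder returns the correct observable whenever there are at most $w$ measurement errors. However many rounds are performed, its deadline is at least $(2w+1)\tau+\lceil\log n\rceil$.*

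*Proof.* Unroll the circuit in time, and call an outcome *used* if a path leads from it to the output. Suppose that at most $2w$ outcomes of some stabilizer $a$ are used. Split them into two sets $I$ and $J$, each of size at most $w$.

Compare two runs. In the first, all ideal values are 0 and the outcomes in $I$ are flipped. In the second, only stabilizer $a$ has ideal value 1 and the outcomes in $J$ are flipped. The runs agree on every used outcome but require different answers, which is a contradiction.

Each of the $n$ stabilizers therefore has a used outcome in round $2w+1$ or later. At most $2^\ell$ inputs lie within $\ell$ gates of the output, so one of these outcomes is at least $\lceil\log n\rceil$ gates away. ∎

With $r=2w+1$, Theorem 3 is within two gate delays of this bound.

We finally consider a logical measurement that follows a long history. Suppose that each edge is assigned to a round, with $D^{O(1)}$ edges per round. Suppose also that adjacent edges are $O(1)$ rounds apart, and that each detector is known within $O(1)$ rounds of its edges. A surface code memory satisfies these conditions.

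**Theorem 5.** *Under these conditions, for any number of rounds, there is a decoder with $D^{O(1)}$ gates per round and response time $O(\log D)$. It corrects all sets of fewer than $D/2$ faults. For $p\le(3ez)^{-5}$, it has $P_{\rm fail}\le O(N)(Cp)^{D/2}$, where $C$ depends only on $z$.*

The proof is in Methods E. For a distance-$d$ memory, this order of response time is optimal. The patch has $d$ disjoint logical $X$ strings, and flipping the final outcomes along any one of them turns a noiseless record of logical 0 into one of logical 1. The output must depend on a final outcome in each string, so the response time is at least $\log d$.

## VII. Discussion

Several recent works prove bounds on parallel decoding time. Takada and Yamasaki [6] find an exact MWPM in polylogarithmic worst-case time, using quasi-polynomially many processors. Quasi-polylogarithmic average times are known for Union-Find [11] and sparse blossom [12]. Zhao, Yuan and Liu [7] achieve logarithmic expected time with polynomial resources, for general quantum LDPC codes. Their bound on the probability of missing a logarithmic deadline is inverse polynomial in the code size. Our decoders always meet such a deadline, and their failure probability is exponentially small in the distance. In exchange, they treat only graphlike problems and return only the logical bit by the deadline, which is what logical branching needs.

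The closest construction appears in a recent preprint on modular surface codes [13]. It solves local windows in parallel and combines them by a vote across a memory, in order to bound delay and gate count. We have seen only an excerpt of that work, and we claim no priority for voting over windows or for combining a short delay with some exponential error suppression. The excerpt analyses depolarizing noise by coarse-graining, which normally loses a constant factor in the exponent. The contributions here are the weighted vote that keeps the exact distance and the rate $\theta$, the response time determined to within two gates, and the extension to unbounded histories.

Several ingredients are borrowed. Weighting inner decisions by their reliability to recover the full distance goes back to Forney [14]. Redundant short lattice-surgery measurements were introduced by Chamberland and Campbell [15], and combined with time-like complementary gaps by Akahoshi et al. [16]. Our cluster counting follows Kovalev and Pryadko, and Gottesman [17]. Reference [7] also uses clusters of fault density one third to show that local searches find a global optimum. Steps 1 and 2 obtain such an optimum at a cost polynomial in the window radius. They resemble Jones's synthesis of several matchings [18].

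These results should not be read as an improvement on measured latencies [5, 19]. Our model omits the communication and control delays, which amounted to 3.1 µs in Ref. [3]. It also omits signal transit across a patch; Ref. [20] treats strictly local hardware. The constants are poor: for $z=11$ we have $\kappa=57$, so at near-term distances a window would cover its whole slab. The proved thresholds in Theorem 3 are about $2.8\times10^{-6}$ per edge for the nearly linear decoder and $2.1\times10^{-3}$ for the polynomial one.

We also match only the standard *bound* for MWPM, and have not shown that the actual error rates agree. When $np\gg1$, the last $q$ votes carry almost no information. They preserve the worst-case distance, and their cost is included in Eq. (5).

## VIII. Conclusion

The decoding response time of a stability experiment need not grow with the number of rounds. At full odd distance, its minimum lies between $\lceil\log n\rceil$ and $\lceil\log n\rceil+2$ gate delays. The upper value is compatible with nearly linear hardware, a constant threshold and the exponential rate of the MWPM bound. For memory readout, the minimum is $\Theta(\log d)$ regardless of duration.

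A practical version would need likelihood-weighted edges and much smaller windows. Its accuracy at realistic noise levels remains to be assessed.

## References

[1] B. M. Terhal, Rev. Mod. Phys. **87**, 307 (2015).

[2] L. Skoric et al., Nat. Commun. **14**, 7040 (2023); X. Tan et al., PRX Quantum **4**, 040344 (2023); H. Bombín et al., arXiv:2303.04846.

[3] L. Caune et al., *Demonstrating real-time and low-latency quantum error correction with superconducting qubits*, arXiv:2410.05202.

[4] C. Gidney, Quantum **6**, 786 (2022).

[5] X. Yang et al., *Real-time surface-code error correction using an FPGA-based neural-network decoder*, arXiv:2605.04892.

[6] Y. Takada and H. Yamasaki, *Doubly-polylog-time-overhead fault-tolerant quantum computation by a polylog-time parallel minimum-weight perfect matching decoder*, arXiv:2503.13601.

[7] Y. Zhao, Y. Yuan and D. E. Liu, *Minimum-weight decoding of general qLDPC codes with linear expected sequential time and logarithmic expected parallel time*, arXiv:2612.37329.

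[8] E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. **43**, 4452 (2002).

[9] A. Hutter, J. R. Wootton and D. Loss, Phys. Rev. A **89**, 022326 (2014); C. Gidney, M. Newman, P. Brooks and C. Jones, arXiv:2312.04522.

[10] S. Winograd, J. ACM **12**, 277 (1965).

[11] S. Yoshida, E. Lake and H. Yamasaki, *Proof of a finite threshold for the union-find decoder*, arXiv:2602.20238.

[12] R. Mikami and H. Yamasaki, *Sparse-blossom decoding in o(1) time*, arXiv:2609.12262.

[13] *Local processing separates communication from data access in modular surface codes*, arXiv:2612.08578.

[14] G. D. Forney, IEEE Trans. Inf. Theory **12**, 125 (1966).

[15] C. Chamberland and E. T. Campbell, PRX Quantum **3**, 010331 (2022).

[16] Y. Akahoshi et al., *Runtime reduction in lattice surgery utilizing time-like soft information*, arXiv:2510.21149.

[17] A. A. Kovalev and L. P. Pryadko, Phys. Rev. A **87**, 020304(R) (2013); D. Gottesman, Quantum Inf. Comput. **14**, 1338 (2014).

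[18] C. Jones, *Improved accuracy for decoding surface codes with matching synthesis*, arXiv:2408.12135.

[19] J. Liu, Y. Lee, Y. Xu, G. Huang and X. Wu, *A scalable open-source QEC system with sub-microsecond decoding-feedback latency*, arXiv:2603.16203.

[20] N. Selub, A. Bhardwaj and E. Lake, *Local decoders for fault-tolerant quantum computation and translation-invariant stabilizer codes*, arXiv:2609.11457.

[21] J. Edmonds and E. L. Johnson, Math. Program. **5**, 88 (1973).

[22] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987).

[23] L. Adleman, Proc. 19th IEEE FOCS, 75 (1978).

## Methods

### A. Local computation of a minimum-weight correction

In Methods A and B we work in a single graph, usually a slab, and drop the index $j$. A nonempty connected edge set is *heavy* if at least half its edges lie in $E$. The graph is *$L$-sparse* if no connected set $C$ with $|C|\ge L$ has $|C\cap E|\ge|C|/3$.

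**Lemma 1.** *In an $L$-sparse graph, steps 1 and 2 return a smallest set $F$ with $\partial F=\sigma$.*

*Proof.* Let $Z$ be the union of all heavy sets. It contains $E$, because a single faulty edge is heavy.

*The components of $Z$ have small diameter.* Let $f$ and $f'$ lie in one component. Choose a shortest sequence of heavy sets $B_1\ni f,\dots,B_l\ni f'$ in which every $B_i\cup B_{i+1}$ is connected. Nonconsecutive sets are disjoint, since otherwise the sequence could be shortened. Each edge thus lies in at most two of the sets. Their union $C$ is connected and satisfies

$$
|C\setminus E|\le\sum_i|B_i\setminus E|\le\sum_i|B_i\cap E|\le2|C\cap E|.
$$

Sparsity gives $|C|<L$, so $f$ and $f'$ are at distance at most $L-2$.

*Optimal solutions lie in $Z$.* The set $E\cap W_f$ is feasible in step 1. Let $Y$ be a component of $X_f\oplus(E\cap W_f)$. It has even degree at each constrained detector, so $X_f\oplus Y$ is also feasible. Optimality gives $|Y\cap X_f|\le|Y\setminus X_f|$. Since $Y\setminus X_f\subseteq E$, the set $Y$ is heavy.

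Every edge of $X_f$ lies in $E$ or in such a component, so $U\subseteq Z$. The same argument, with the whole graph as the window, shows that every global optimum lies in $Z$.

*The set $U$ contains a global optimum.* For a component $K$ of $Z$, call a subset of $K$ a *$K$-solution* if it reproduces $\sigma$ at the detectors touched by $K$. Different components touch disjoint sets of detectors, and every defect is touched by some component. The global optima are therefore exactly the unions of smallest $K$-solutions, one for each $K$.

Take $f\in K$. By the diameter bound, $W_f$ contains $K$ and all edges adjacent to it, so every detector touched by $K$ is constrained in step 1. Since $X_f\subseteq Z$, the set $X_f\cap K$ is a $K$-solution. It is a smallest one, because any other could be substituted for it in $X_f$. Hence $U$ contains a global optimum.

*Step 2 finds one.* Each component of $U$ lies in a component of $Z$, and hence in the window of each of its edges. Thus $Q_f$ is the entire component of $f$ in $U$, and each component is solved exactly once. These problems share no detectors, so $F$ is a smallest subset of $U$ with syndrome $\sigma$. ∎

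### B. Reliability of a vote

**Lemma 2.** *Equation (3) holds in every $L$-sparse slab.*

*Proof.* Let $\varphi$ be the right-hand side of Eq. (3). By Lemma 1, $F$ is optimal.

Suppose that $X$ has syndrome $\sigma$ and $\lambda(X)\ne\lambda(E)$. The only odd-degree vertices of $X\oplus E$ are then $s$ and $t$, so it contains an $s$–$t$ path $P$. The set $X\oplus P$ has syndrome $\sigma$. Since $P\setminus X=P\cap E$,

$$
|X|-|X\oplus P|=|P|-2|P\cap E|\ge\varphi. \tag{6}
$$

Suppose first that the vote is correct. For each $f$ with $\gamma_f$ finite, apply Eq. (6) to $X=(F\setminus W_f)\cup X'_f$. Optimality of $F$ gives

$$\gamma_f=|X|-|F|\ge|X|-|X\oplus P|\ge\varphi .$$

The thickness of the slab is also at least $\varphi$, because some $s$–$t$ path has exactly that length. Hence $u=g\ge\varphi$.

Suppose next that the vote is wrong. Apply Eq. (6) to $X=F$, and put

$$\beta=|F\oplus P|-|F|=2|P\cap E|-|P|\le-\varphi .$$

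Optimality gives $\beta\ge0$. The path $P$ is therefore heavy, and sparsity gives $|P|<L$. For any $f\in P$, the set $(F\cap W_f)\oplus P$ is then a candidate in step 3, so $\gamma_f\le\beta$. It follows that $g\le\beta$, and $u=-g\ge\varphi$. ∎

### C. Counting fault configurations

**Lemma 3.** *At most $(ez)^m$ connected sets of $m$ edges contain a given edge. If $1\le|S|\le\nu$, at most $(3ez/2)^{2\nu}$ sets $X\supseteq S$ have $|X|\le2\nu$ and an edge of $S$ in every component.*

*Proof.* Explore $X$ starting from $S$. Repeatedly take the first unexamined edge adjacent to the part already found, and record whether it belongs to $X$. Each edge of $S$ introduces at most $2z$ candidates, and each later accepted edge introduces at most $z$. The record has length at most $z(|X|+|S|)$, contains $|X|-|S|$ acceptances, and determines $X$.

The first count is thus at most $\binom{z(m+1)}{m-1}\le e^2(ez)^{m-1}\le(ez)^m$, using $z\ge3$. The second is at most $\sum_{i\le2\nu}\binom{3z\nu}{i}\le(3ez/2)^{2\nu}$. ∎

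We need two sums for a graph with at most $M$ edges. There are at most $Mz^{\ell-1}$ $s$–$t$ paths of length $\ell$. If the graph has distance $\rho$ and $\theta<1$, then

$$
\sum_P(2\sqrt p)^{|P|}\le\frac{M\theta^{\rho}}{z(1-\theta)}. \tag{7}
$$

For $p\le p_0$ we have $\theta<1/2$, so this sum is at most $M\theta^\rho$.

Next let $p\le p_0$. The inequality $\binom mi2^{-i}\le(3/2)^m$ gives $\binom{m}{\lceil m/3\rceil}p^{\lceil m/3\rceil}\le(27p/4)^{m/3}$. Consider all pairs $(C,S)$ in which $C$ is connected, $|C|\ge\kappa R$, and $S\subseteq C$ has $\lceil|C|/3\rceil$ edges. By Lemma 3,

$$
\sum_{(C,S)}p^{|S|}\le M\sum_{m\ge\kappa R}\Bigl(\frac{p}{2p_0}\Bigr)^{m/3}\le5Mp^{R}. \tag{8}
$$

The last step uses $1/(1-2^{-1/3})<5$ and $(p/2p_0)^{\kappa/3}\le(p/2p_0)\,2^{1-\kappa/3}\le p$.

*Proof of Theorem 1.* By Eq. (1), the output is correct if $\sum_ju_j>0$.

In a sparse slab, Lemma 2 gives $u_j\ge R_j-2|E_j|$. Any other slab has $|E_j|\ge L/3\ge R_j$ and $u_j\ge-R_j$, so the same inequality holds. Summing gives $\sum_ju_j\ge D-2|E|$, which proves the first statement.

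For the probability bound, define a *witness* for slab $j$ to be either of the following:

- an $s_j$–$t_j$ path $P$ with a subset $S\subseteq P$, given the score $|P|-2|S|$;
- a pair $(C,S)$ as in Eq. (8), given the score $-R_j$.

Every slab has a witness with $S\subseteq E$ and score at most $u_j$. This follows from Lemma 2 if the slab is sparse, and from the definition of sparsity if it is not. A failure therefore yields one witness per slab, with all $S_j\subseteq E$ and total score at most zero.

The sets $S_j$ are disjoint, so a given tuple of witnesses occurs with probability at most $p^{\sum_j|S_j|}$. Multiply this by $p^{(\text{total score})/2}\ge1$, and extend the sum to all tuples. The sum then factorizes:

$$
P_{\rm fail}\le\prod_{j=1}^k\Bigl[\sum_P(2\sqrt p)^{|P|}+p^{-R_j/2}\sum_{(C,S)}p^{|S|}\Bigr].
$$

By Eqs. (7) and (8), factor $j$ is at most $M\theta^{R_j}+5Mp^{R_j/2}$. This is at most $2M\theta^{R_j}$, since $2z\ge6$, and Eq. (2) follows.

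If $L>M$, every slab is sparse. The second sum is then absent, and Eq. (7) gives the last statement. ∎

### D. Boolean circuits for the windows

**Lemma 4.** *Fix a graph with $m\ge2$ edges and a set of constrained vertices. Take as input a set of allowed edges and a required degree parity at each constrained vertex. There is a circuit with $m^{O(1)}$ gates and depth $O(\log^2m)$ that, on every input, returns a smallest set of allowed edges with these parities or reports that none exists.*

*Proof.* Merge the unconstrained vertices, if any, into one vertex. Its parity is determined by the others. Let $T$ be the set of vertices required to have odd degree. We use two published results.

- A solution exists exactly when $T$ can be paired up by paths. A smallest solution is the symmetric difference of shortest paths joining the pairs of a minimum-weight perfect matching of $T$, with graph distances as weights [21].
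- In any graph that has a perfect matching and polynomially bounded nonnegative integer weights, a randomized circuit of polynomial size and $O(\log^2)$ depth finds a minimum-weight perfect matching with probability at least $1/2$ [22].

Distances and shortest paths are computed by repeated min-plus matrix squaring, in polynomial size and depth $O(\log^2m)$. Together these give a randomized solver.

We remove the randomness by Adleman's argument [23]. Run $4m$ independent copies, discard outputs that violate the constraints, and keep the smallest remaining one. There are at most $2^{3m}$ inputs, and each is mishandled with probability at most $2^{-4m}$. All but a fraction $2^{-m}$ of the random strings therefore work for every input. Fix one such string in the circuit. ∎

*Proof of Theorem 2.* Each window has $O(R^3)$ edges, and each edge lies in $O(R^3)$ windows. The minimizations in steps 1–3 are instances of Lemma 4, with $s_j$ also constrained in step 3. The sets $Q_f$ are found by repeated Boolean matrix squaring. These steps cost $R^{O(1)}$ gates per edge and depth $O(\log^2R)$.

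The bit $\lambda_j(F)$ is an XOR of at most $M$ bits. For each $1\le i\le R_j$, the condition $g_j\ge i$ is an AND of the at most $M$ conditions $\gamma_f\ge i$. These trees run in parallel and have depth at most $\lceil\log M\rceil$. Converting $g_j$ to binary adds depth $O(\log R)$. This proves the first statement.

Now take $R=\max\{2,\lceil\log^2N\rceil\}$ and $k=\lceil D/R\rceil$. The slabs are edge-disjoint, so together they use $NR^{O(1)}$ gates. A parallel prefix circuit computes the $\pi_j$, and a carry-save tree adds the votes. Both have depth $O(\log N)$ and nearly linear size. Finally, $(2M)^k\le2N\,(2N)^{D/R}\le2N\,2^{2D/\log N}$, so Eq. (2) gives Eq. (4). ∎

### E. Histories of arbitrary length

We decode the old part of the history in the background. We then show that the remaining problem is still one of local stochastic noise.

*Proof of Theorem 5.* Run steps 1 and 2 on the whole of $G$ with radius $L'=\kappa D$, and call the result $F$. Whether $f\in F$ depends only on detectors touching edges within distance $4L'$ of $f$. As in Methods D, this computation takes depth $O(\log^2D)$ and $D^{O(1)}$ gates per round.

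For a suitable $\ell=O(D)$, let $H$ be the set of edges more than $\ell$ rounds before the end. When the last round arrives, $F\cap H$ is already known, and its parity $\lambda(F\cap H)$ has been accumulated.

Form $G'$ by deleting $H$ and any isolated detectors. Add an $s$–$t$ path of $D$ edges that never fail, so that $G'$ has distance exactly $D$. Apply the decoder of Theorem 2 to $G'$ with syndrome $\sigma'=\sigma\oplus\partial(F\cap H)$, and add $\lambda(F\cap H)$ to its answer. Since $G'$ has $D^{O(1)}$ edges, the response time is $O(\log D)$.

Let $\mathcal G$ be the event that $G$ is $L'$-sparse and has no heavy $s$–$t$ path. A given path $P$ is heavy with probability at most $(2\sqrt p)^{|P|}$. Equations (7) and (8) therefore give

$$
\Pr[\text{not }\mathcal G]\le N\theta^D+5Np^D. \tag{9}
$$

Assume $\mathcal G$. By Lemma 1, $F$ is optimal. Each component of $F\oplus E$ has empty syndrome and, by optimality, is heavy. No component has odd $\lambda$: it would contain an $s$–$t$ path $P$, and $|F\oplus P|\ge|F|$ would make $P$ heavy.

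Let $Y$ be the union of the components that meet $H$. The set $E\oplus Y$ has the same syndrome and logical flip as $E$, is no larger than $E$, and agrees with $F$ on $H$. Hence $E'=(E\oplus Y)\setminus H$ satisfies

$$
\partial E'=\sigma',\qquad\lambda(E')\oplus\lambda(F\cap H)=\lambda(E),\qquad|E'|\le|E|.
$$

The output is correct whenever the decoder for $G'$ corrects $E'$. If $|E|<D/2$, then $\mathcal G$ holds and $|E'|<D/2$. This proves the claim about the distance.

Set $E'=\varnothing$ outside $\mathcal G$, and suppose that $\varnothing\ne S\subseteq E'$. Let $X$ be the union of $S$ with the components of $Y$ that meet $S$, and put $\nu=|X\cap E|$. Edges of $S$ outside $Y$ lie in $E$. Within a component of $Y$, the edges of $S$ lie outside $E$, so they are no more numerous than that component's faults. Thus $|S|\le\nu$ and $|X|\le2\nu$, and every component of $X$ meets $S$.

Each such $X$ has at most $2^{2\nu}$ subsets of size $\nu$. Lemma 3 then gives

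$$
\Pr[S\subseteq E']\le\sum_{\nu\ge|S|}\bigl[(3ez)^2p\bigr]^\nu\le\bigl[2(3ez)^2p\bigr]^{|S|}.
$$

So $E'$ is local stochastic with rate $p'=2(3ez)^2p\le p_0$. The graph $G'$ has at most $2N$ edges, so by Eq. (4) its decoder fails with probability at most $4N(8z\sqrt{p'})^D$. Adding Eq. (9) gives $P_{\rm fail}\le10N(Cp)^{D/2}$, with $C=128z^2(3ez)^2$. ∎
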